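\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,wasysym,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\NN{\mathbb N}
\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\HH{\mathcal H}\def\GG{\mathcal G}\def\pp{\mathfrak p}
\def\del{\partial}\def\bX{{\bar X}}\def\bZ{{\bar Z}}
\def\<{\langle}\def\>{\rangle}
\def\endrk{\hfill$\hexagon$}
\DeclareMathOperator{\Horn}{Horn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\qdeg}{qdeg}
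\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}
\title[Converse transfer theorems and Horn systems]{Converse transfer theorems for torus equivariant $D$-modules and the irreducibility of Horn systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The functor $\Pi_B$ of Berkesch, Matusevich and Walther carries $A$-graded $D$-modules to modules in the classical hypergeometric variables. It preserves holonomicity, regularity and reducibility, and it preserves irreducibility if the Gale dual $B$ spans $\ker_\ZZ(A)$. We replace these implications by equivalences that hold for all graded modules and all Gale duals. For $A$-hypergeometric systems with distinct columns, the hypothesis on $B$ turns out to be superfluous. As an application, we decide for every parameter whether a Horn system has irreducible monodromy, and whether it is a maximal left ideal of the Weyl algebra.
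\end{abstract}
\maketitle

Since the work of Gelfand, Graev, Kapranov and Zelevinsky, classical hypergeometric equations have been studied by making them torus equivariant. The way back depends on a choice of monomials, and this choice can matter. Consider the dihedral Gauss function
\[
{}_2F_1\bigl(-\tfrac{\beta}{2},\tfrac{1-\beta}{2};\tfrac12;z\bigr)
=\tfrac12\bigl((1+\sqrt z)^\beta+(1-\sqrt z)^\beta\bigr).
\]
It arises from $(x_1+x_2)^\beta$ through the substitution $z=x_1^2/x_2^2$. The equivariant system has rank one for every $\beta$. The Gauss equation has rank two, and it is irreducible exactly when $\beta\notin\ZZ$. In this article we determine what happens to irreducibility, holonomicity and regularity under any such substitution.

Let $A=(a_{ij})$ be a $d\times n$ integer matrix whose columns generate $\ZZ^d$. Put $L=\ker_\ZZ(A)$ and $m=n-d$. A \emph{Gale dual} of $A$ is an $n\times m$ integer matrix $B=(b_{ik})$ whose columns $b_1,\dots,b_m$ span $\QQ L$. We denote its rows by $B_1,\dots,B_n$. Let $D_\bX$ and $D_\bZ$ be the Weyl algebras of $\bX=\CC^n$ and $\bZ=\CC^m$. With $E_i=\sum_ja_{ij}x_j\del_j$ and $I_A=\<\del^{u_+}-\del^{u_-}\mid u\in L\>$, the \emph{$A$-hypergeometric module} with parameter $\beta\in\CC^d$ is
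\[
M_A(\beta)=D_\bX/D_\bX\<I_A,\,E-\beta\>.
\]
Other graded binomial ideals in place of $I_A$ give the \emph{binomial $D$-modules} of \cite{DMM}. For $\kappa\in\CC^n$, the \emph{Horn system} is the left ideal $\Horn(B,\kappa)=D_\bZ\<q_k-z_kp_k\mid 1\le k\le m\>$, where $\eta_k=z_k\del_{z_k}$ and
\[
q_k=\prod_{b_{ik}>0}\prod_{l=0}^{b_{ik}-1}(B_i\eta+\kappa_i-l),\qquad
p_k=\prod_{b_{ik}<0}\prod_{l=0}^{|b_{ik}|-1}(B_i\eta+\kappa_i-l).
\]

Berkesch, Matusevich and Walther realize the substitution $z_k=x^{b_k}$ as an exact functor $\Pi_B=\Pi_B^{\tilde A}$. Their transfer theorem \cite[Theorem~4.2]{BMW} concerns pointed $A$ and finitely generated graded modules on which $E$ acts locally finitely. It says that $\Pi_B$ preserves holonomicity, regular holonomicity and reducibility of monodromy. They note that the first two converses fail in general, and prove them for binomial modules. They prove the third converse when $\ZZ B=L$.

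In Part~I we show that, for any $A$, $B$ and graded module $M$,
\begin{align*}
M\text{ is (regular) holonomic}&\iff \Pi_B(M[\del_J^{-1}])\text{ is so for all }J\subseteq\{1,\dots,n\},\\
\Pi_B(M)\text{ has irreducible monodromy}&\iff M\text{ does, and }\ZZ B+\Lambda(M)=L.
\end{align*}
Here $\del_J=\prod_{j\in J}\del_j$, and $\Lambda(M)\subseteq L$ is a lattice that does not depend on $B$; see Theorem~\ref{thm:transfer}. The second equivalence rests on Clifford theory, whose use for finite direct images is well established; see \cite{Kal}, and \cite{Wei} for isogenies of abelian varieties.

In Part~II we compute $\Lambda(M)$ for a class that contains all binomial modules with irreducible monodromy (Theorem~\ref{thm:binomial}). If $A$ has distinct columns, it follows that $M_A(\beta)$ and $\Pi_B(M_A(\beta))$ are irreducible for the same $\beta$, whatever $B$ is. We then classify the Horn systems with irreducible monodromy (Theorem~\ref{thm:horn}) and those that are maximal left ideals (Corollary~\ref{cor:simple}). Confluent systems and resonant parameters are included. Finally, under additional hypotheses on $A$ and $\beta$, we compute the semisimple part of the monodromy group of $\Pi_B(M_A(\beta))$ in terms of that of $M_A(\beta)$.

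Irreducibility of $M_A(\beta)$ itself is understood through \cite{GKZ90,Beu,Sai,SW12}, and we use the theorem of Schulze and Walther. For Horn systems, the closest earlier statement is \cite[Corollary~7.6]{BMW}, which assumes pointedness and finite rank. It needs correction when $\ZZ B\ne L$, as the example above shows (see Example~\ref{ex:horn}). Maximally reducible bivariate systems are treated in \cite{ST}. Our use of lattice graphs follows \cite{DMM}, and related decompositions for groups with torsion appear in \cite{RSW}. For nonresonant $\beta$, the modules $\Pi_B(M_A(\beta))$ fall within the theory of hypergeometric modules on tori of Loeser and Sabbah \cite{LS}. Rojas-Le\'on \cite{RL} expresses the $\ell$-adic counterparts as finite direct images of GKZ sheaves and computes their ranks.

\subsection*{Outline for Part I}
The functor is recalled in \S\ref{sec:inv}. The transfer theorem is stated and proved in \S\ref{sec:transfer}.

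\subsection*{Outline for Part II}
Binomial modules are the subject of \S\ref{sec:binomial}, Horn systems of \S\ref{sec:horn}, and monodromy groups of \S\ref{sec:groups}.

\section*{\bf Part I: Transfer in both directions}

\section{Graded $D$-modules and torus invariants}\label{sec:inv}

In this section we fix notation and separate the two steps that make up $\Pi_B$: a quotient by a torus, and a finite covering.

\subsection{$D$-modules}
Our reference is \cite{HTT}. Holonomic modules are finitely generated by definition, and regularity includes the condition at infinity. Both properties pass to subquotients, extensions, external products, and the cohomology of direct and inverse images. The endomorphism algebra of a holonomic module is finite dimensional.

For a module $M$ in variables $x$, let $M(x)$ be its extension of scalars to the field $\CC(x)$. The dimension of $M(x)$ is the \emph{rank} of $M$. Following \cite{BMW,SW12}, we say that $M$ has \emph{irreducible monodromy} if $M(x)$ is a simple differential module of finite rank. For regular holonomic $M$, this is irreducibility of the usual monodromy representation.

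\begin{remark}\label{rem:simple}
A simple $D$-module $P$ of positive rank is torsion free, and every nonzero $D$-submodule of $P(x)$ meets $P$. Hence $P$ is the only simple $D$-submodule of $P(x)$. Two such modules are therefore isomorphic if and only if they become so over $\CC(x)$.\endrk
\end{remark}

\subsection{The functor $\Pi_B$}

\begin{convention}
We assume $m\ge1$ and allow $d=0$. The columns $a_j$ of $A$ may be repeated or zero, and their cone may contain lines. We grade $D_\bX$ by $\deg\del_j=a_j=-\deg x_j$, which is opposite to the sign in \cite{BMW}. Graded modules need not be finitely generated. The complement of $\sigma\subseteq[n]=\{1,\dots,n\}$ is $\bar\sigma$, and $L_\sigma=L\cap\ZZ^\sigma$. We write $A_\sigma$ for the columns of $A$, and $B_\sigma$ for the rows of $B$, indexed by $\sigma$.\endrk
\end{convention}

Let $X=(\CC^*)^n$, $Z=(\CC^*)^m$ and
\[
T=\{t\in X\mid t^u=1\text{ for all }u\in L\},\qquad Y=X/T=\Spec\CC[L].
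\]
The monomials $z_k=x^{b_k}$ define an isogeny $\mu\colon Y\to Z$, whose kernel $G$ has order $[L:\ZZ B]$. For an element $t$ of a torus, $t^*$ denotes inverse image under multiplication by $t$.

Fix a splitting $X=T\times Y$; this is the datum $\tilde A$ of \cite{BMW}. In suitable coordinates $(\tau,y)$ we have $E_i=\tau_i\del_{\tau_i}$, and the degree zero part of $D_X$ is the polynomial ring $D_Y[E]$. For a graded $D_\bX$-module $M$, let $\Delta(M)$ be the degree zero part of $M|_X$, regarded as a $D_Y$-module. Then $M|_X=\CC[T]\otimes\Delta(M)$, and
\[
\Pi_B(M)=j_+\mu_+\Delta(M),\qquad j\colon Z\hookrightarrow\bZ.
\]
In other words, $\Pi_B(M)$ is $\Delta(M)$ with scalars restricted along $D_\bZ\subset D_Z\subseteq D_Y$. We make no finite generation claim for nonholonomic $M$. Indeed, $M=D_\bX/D_\bX\<E-\beta\>$ gives $D_Y$, which is not finitely generated over $D_\bZ$.

The next lemma is a variant of \cite[Theorem~3.6]{BMW} without finiteness hypotheses.

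\begin{lemma}\label{lem:descent}
Let $M$ be a graded $D_\bX$-module, and put $N=\Delta(M)(y)$.
\begin{enumerate}
\item $M|_X$ is zero, holonomic, or regular holonomic if and only if $\Pi_B(M)$ is.
\item $M$ has irreducible monodromy if and only if $\Delta(M)$ does. In that case, for $t\in X$ with image $\bar t\in Y$, we have $t^*M(x)\cong M(x)$ if and only if $\bar t^*N\cong N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\Delta(M)$ is a direct summand of $\mu^*j^*\Pi_B(M)$, so $\Delta(M)$ and $\Pi_B(M)$ share each of the three properties. Clearly $M|_X=0$ exactly when $\Delta(M)=0$.

The operator $E_i$ is a $D_Y$-endomorphism of $\Delta(M)$, and it extends to the $D_X$-endomorphism $E_i+\deg_i$ of $M|_X$. If either module is holonomic, each $E_i$ thus satisfies a polynomial equation on $\Delta(M)$. Passing to the factors of a finite filtration, we may assume that $E$ acts on $\Delta(M)$ by a vector $\beta$. Then $M|_X=\CC[T]\tau^\beta\boxtimes\Delta(M)$, and the first factor is a regular connection of rank one. This proves (1).

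(2) We have $M(x)=\CC(x)\otimes_{\CC(y)}N$. Suppose that either side is simple of finite rank. The commuting endomorphisms $E_i$ of $N$ have a nonzero joint eigenspace, say for the eigenvalue $\beta$, and by simplicity it is all of $N$. So $E_i-\beta_i$ acts on $M(x)$ as $\tau_i\del_{\tau_i}\otimes1$.

Take the reduced echelon basis of a submodule of $M(x)$ with respect to a basis of $N$. The derivations $\tau_i\del_{\tau_i}\otimes1$ kill it, so it lies in $N$. Hence the submodules of $M(x)$ and of $N$ correspond bijectively. Finally, $N=\ker(E-\beta)$ and $M(x)$ determine each other, and translations fix $E$. This gives the last claim.
\end{proof}

\section{The transfer theorem}\label{sec:transfer}

The powers of $\del_J$ form an Ore set in $D_\bX$. Thus $M\mapsto M[\del_J^{-1}]$ is an exact functor on graded modules.

\begin{theorem}\label{thm:transfer}
Let $M$ be any graded $D_\bX$-module and $B$ any Gale dual of $A$.
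\begin{enumerate}
\item $M$ is zero, holonomic, or regular holonomic if and only if
\[
\widehat\Pi_B(M)=\bigoplus_{J\subseteq[n]}\Pi_B(M[\del_J^{-1}])
\]
has the same property. If $\del_jM=M$ for all $j$, then $\widehat\Pi_B$ may be replaced by $\Pi_B$.
\item Suppose that $M$ has irreducible monodromy. There is a unique lattice $\Lambda(M)\subseteq L$ such that, for $t\in X$,
\[
t^*M(x)\cong M(x)\iff t^u=1\text{ for all }u\in\Lambda(M).
\]
The module $\Pi_B(M)(z)$ is semisimple, and its endomorphism algebra has dimension $[L:\ZZ B+\Lambda(M)]$. If $L/\Lambda(M)$ is torsion free, then $\Pi_B(M)(z)$ is the direct sum of that many pairwise nonisomorphic simple modules.
\item $\Pi_B(M)$ has irreducible monodromy if and only if $M$ has irreducible monodromy and $\ZZ B+\Lambda(M)=L$.
\end{enumerate}
\end{theorem}

\begin{example}
No summand of $\widehat\Pi_B$ can be omitted. The quotient of $D_\bX$ by the $x_j$ with $j\in J$ and the $\del_j$ with $j\notin J$ is killed by all summands except the one indexed by $J$. Moreover, every sublattice $\Lambda\subseteq L$ occurs in (2). If $u_1,\dots,u_r$ is a basis of $\Lambda$, take $M=\CC[x^{\pm}]\exp(x^{u_1}+\dots+x^{u_r})$.\endrk
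\end{example}

The proof uses two lemmas. The first recovers the information on a coordinate hyperplane from its complement.

\begin{lemma}\label{lem:one}
Let $\mathcal C$ be the class of zero, of holonomic, or of regular holonomic $D_\bX$-modules, and fix $i$. A module $M$ lies in $\mathcal C$ if and only if $M[x_i^{-1}]$ and $M[\del_i^{-1}][x_i^{-1}]$ do.
\end{lemma}

\begin{proof}
Inverting $x_i$ preserves $\mathcal C$. Inverting $\del_i$ is an additive convolution, as in the one-variable theory \cite{Katz}. To see this, let a new variable $w$ act on $F=\CC[\del_w^{\pm1}]$ by $-d/d\del_w$. Then $F$ is an extension of $\CC[w]$ by the delta module $\CC[\del_w]$, so it is regular holonomic. Now
\[
M[\del_i^{-1}]=(M\boxtimes F)/(\del_i-\del_w)(M\boxtimes F),
\]
with $x_i$ acting on the right side as $x_i+w$. This is the zeroth direct image of $M\boxtimes F$ under $(x,w)\mapsto x+we_i$. Hence inverting $\del_i$ preserves $\mathcal C$.

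For the converse, put $Q=M[\del_i^{-1}]$, and let $K$ and $Q'$ be the kernel and image of $Q\to Q[x_i^{-1}]$. Then $Q'\in\mathcal C$. By Kashiwara's equivalence, $K=\CC[\del_i]\boxtimes K_0$ for a module $K_0$ in the other variables. Since $\del_i$ is bijective on $Q$, the snake lemma gives
\[
K_0\cong K/\del_iK\cong\ker(\del_i\colon Q'\to Q').
\]
The right side is a cohomology module of the direct image of $Q'$ under the projection that forgets $x_i$. Hence $K\in\mathcal C$, and so $Q\in\mathcal C$. By Kashiwara's equivalence again, $\del_i$ is injective on the $x_i$-torsion of $M$. Therefore $M$ embeds in $M[x_i^{-1}]\oplus Q$.
\end{proof}

\begin{lemma}\label{lem:closed}
If $N$ is a simple differential module of finite rank over $\CC(y)$, then the group $S=\{t\in Y\mid t^*N\cong N\}$ is Zariski closed.
\end{lemma}

\begin{proof}
By minimal extension, $N=P(y)$ for a simple holonomic $D_Y$-module $P$. By Remark~\ref{rem:simple}, $t\in S$ if and only if $\Hom(P,t^*P)\ne0$. Let $\pi_1,\pi_2,\pi\colon Y\times Y\to Y$ be the projections and the product map, and let $\mathbb D$ be holonomic duality. Consider the holonomic complex
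\[
\pi_{2+}\bigl(\pi_1^*\mathbb DP\otimes^{\mathbb L}_{\mathcal O}\pi^*P\bigr).
\]
Its derived fiber at $t$ is $R\Hom(P,t^*P)[m]$, by \cite[Theorem~1.7.3 and Corollary~2.6.15]{HTT}. A holonomic complex restricts, on the strata of some stratification, to complexes whose cohomology modules are connections \cite[Theorem~3.3.1]{HTT}. So $t\mapsto\dim\Hom(P,t^*P)$ is a constructible function. Finally, a constructible subgroup of an algebraic group is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
(1) Localizations in different variables commute. Applying Lemma~\ref{lem:one} for $i=1,\dots,n$, we see that $M$ has one of the three properties exactly when all $M[\del_J^{-1}]|_X$ do. Now use Lemma~\ref{lem:descent}(1). If every $\del_j$ is surjective on $M$, then each $M[\del_J^{-1}]$ is a quotient of $M$, and $J=\varnothing$ suffices.

(2) Put $N=\Delta(M)(y)$, and let $S$ be as in Lemma~\ref{lem:closed}. Closed subgroups of $Y$ correspond bijectively to sublattices of $L$. By Lemma~\ref{lem:descent}(2), the annihilator of $S$ is the required $\Lambda(M)$. The group $G\cap S$ has order $[L:\ZZ B+\Lambda(M)]$.

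We have $\Pi_B(M)(z)=\mu_+N$, and $\mu^*\mu_+N=\bigoplus_{t\in G}t^*N$ is semisimple. If $W$ is a submodule of $\mu_+N$, a projection onto $\mu^*W$ can be averaged over $G$, and it then descends. So $\mu_+N$ is semisimple. Adjunction gives
\[
\End(\mu_+N)=\bigoplus_{t\in G}\Hom(t^*N,N),
\]
which has dimension $|G\cap S|$.

For $t\in S$, regard an isomorphism $t^*N\to N$ as a semilinear automorphism $\phi_t$ of $N$. It is unique up to a scalar, and the $\phi_t$ with $t\in G\cap S$ form a basis of $\End(\mu_+N)$. The commutators $c(t,t')=\phi_t\phi_{t'}\phi_t^{-1}\phi_{t'}^{-1}$ are scalars, so $c$ is bimultiplicative on $S\times S$. If $L/\Lambda(M)$ is torsion free, then $S$ is a torus, hence divisible. Therefore $c(t,t')=1$ whenever $t$ has finite order. Thus $\End(\mu_+N)$ is commutative, and $\mu_+N$ is multiplicity free.

(3) If $\mu_+N$ is simple of finite rank, so is $N$, and then $M$ has irreducible monodromy by Lemma~\ref{lem:descent}(2). The rest follows from (2).
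\end{proof}

\section*{\bf Part II: Hypergeometric systems}

\section{Binomial $D$-modules and their lattices}\label{sec:binomial}

In this section we compute $\Lambda(M)$ by means of Euler--Koszul homology \cite{MMW}. Let $R=\CC[\del]$, and let $V$ be a graded $R$-module. On $D_\bX\otimes_RV=\CC[x]\otimes V$ there are $d$ commuting $D_\bX$-endomorphisms, determined by
\begin{equation}\label{eq:EK}
1\otimes v\longmapsto(\alpha_i-\beta_i)\otimes v+\sum_ja_{ij}x_j\otimes\del_jv\qquad(v\in V_\alpha).
\end{equation}
The homology $\HH_\bullet(V,\beta)$ of their Koszul complex has long exact sequences in $V$ and commutes with direct limits. For a graded ideal $I$ we have $\HH_0(R/I,\beta)=D_\bX/D_\bX\<I,E-\beta\>$. On the degree $\alpha$ part of this module, $E$ acts by $\beta-\alpha$. In particular, all of its subquotients are graded.

\begin{theorem}\label{thm:binomial}
Let $B$ be any Gale dual of $A$, and let $\beta\in\CC^d$.
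\begin{enumerate}
\item Let $V$ be a finitely generated graded $R$-module such that $M=\HH_0(V,\beta)$ has irreducible monodromy. Put $\sigma=\{j\mid\del_j\text{ is injective on }M(x)\}$. Then $\Lambda(M)=L_\sigma$, and $\Pi_B(M)(z)$ is a direct sum of $[L:\ZZ B+L_\sigma]$ pairwise nonisomorphic simple modules.
\item If the columns of $A$ are distinct, then $\Pi_B(M_A(\beta))$ has irreducible monodromy if and only if $M_A(\beta)$ does.
\end{enumerate}
\end{theorem}

The proof is given at the end of the section.

\subsection{Orbits and quasidegrees}
The torus $X$ acts on $\Spec R=\CC^n$ by coordinatewise multiplication. For a $T$-orbit $O$, let $I_O$ be the ideal of its closure. Thus $I_T=I_A$, and $\HH_\bullet(R/I_{tT},\beta)=t^*\HH_\bullet(R/I_A,\beta)$. The closure of $T$ consists of one orbit for each face of the cone $\RR_{\ge0}A$. The nonzero coordinates on that orbit are indexed by the columns in the face.

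For a graded prime $\pp$, put $\sigma_\pp=\{j\mid\del_j\notin\pp\}$. A finitely generated graded module $V$ has a finite filtration whose factors are copies of modules $R/\pp$, each generated in some degree $\alpha$. The Zariski closure $\qdeg(V)$ of the set of degrees of $V$ is the union of the corresponding spaces $\alpha+\CC A_{\sigma_\pp}$.

For pointed $A$ and binomial modules, the dichotomy in the next lemma is due to \cite{MMW,DMM}. We include a proof because we need it without these hypotheses.

\begin{lemma}\label{lem:qdeg}
Let $V$ be finitely generated and graded. If $\beta\notin\qdeg(V)$, then $\HH_\bullet(V,\beta)=0$. If $\beta\in\qdeg(V)$, then $\HH_0(V,\beta)$ maps onto a module $\HH_0(R/I_O,\beta')$ that is holonomic of positive rank.
\end{lemma}

\begin{proof}
For the first claim, we may assume that $V$ is $R/\pp$, generated in degree $\alpha$. Choose a linear form $h$ that vanishes on $A_{\sigma_\pp}$ but not on $\alpha-\beta$. The corresponding combination of the maps \eqref{eq:EK} is the nonzero scalar $h(\alpha-\beta)$. So the Koszul complex is exact.

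For the second claim, $\HH_0$ is right exact. We may therefore divide $V$ by a graded submodule that is maximal subject to $\beta$ remaining a quasidegree. Choose a submodule $W\cong R/\pp$, generated in degree $\alpha$. Then $\beta\notin\qdeg(V/W)$. Hence $\HH_0(V,\beta)\cong\HH_0(W,\beta)$, and $\beta'=\beta-\alpha$ lies in $\CC A_\sigma$, where $\sigma=\sigma_\pp$. Let $O$ be the orbit of a zero of $\pp$ whose coordinates in $\sigma$ are nonzero. Then $\HH_0(W,\beta)$ maps onto $\HH_0(R/I_O,\beta')$. This is a translate of $M_{A_\sigma}(\beta')\boxtimes\CC[x_{\bar\sigma}]$, which is holonomic \cite{Ado}.

To see that $M_{A_\sigma}(\beta')$ has positive rank, we use a series with minimal negative support, as in \cite[\S3.4]{SST}. Let $\gamma\subseteq\sigma$ index a basis of $\CC A_\sigma$, and put $\nu(u)=\{j\mid u_j\in\ZZ_{<0}\}$. Among the $w\in\CC^\sigma$ with $A_\sigma w=\beta'$ and $w_j\in\NN$ for $j\notin\gamma$, choose one for which $\nu=\nu(w)$ is minimal. For $a\in\NN^\sigma$, set
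\[
\varphi_a=\sum_{\substack{u\in w-a+L_\sigma\\ \nu(u)=\nu}}\ \prod_{j\in\sigma\smallsetminus\nu}\frac{x_j^{u_j}}{\Gamma(u_j+1)}\prod_{j\in\nu}\Gamma(-u_j)(-x_j)^{u_j}.
\]
For each index $u$ in this sum, $\nu(u+a)\subseteq\nu$, and equality holds by minimality. It follows that $\del^a\varphi_0=\varphi_a$, which depends only on $A_\sigma a$. So $\varphi_0$ is a nonzero solution of $M_{A_\sigma}(\beta')$ in $x_\gamma^{w_\gamma}\CC[x_\gamma^{\pm}][[x_{\sigma\smallsetminus\gamma}]]$. This module is torsion free over $\CC[x_\sigma]$, so the rank is positive.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $P$ be a simple subquotient of $\HH_0(R/I_O,\beta)$. As an $R$-module, $P$ has a single associated prime $\pp$, and $\pp=I_{O_P}$ for an orbit $O_P\subseteq\overline O$. Suppose that $P$ has positive rank. Then
\[
\sigma_\pp=\{j\mid\del_j\text{ is injective on }P(x)\},\qquad\Lambda(P)=L_{\sigma_\pp}.
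\]
If both $P$ and $t^*P$ are subquotients of $M_A(\beta)$, then $t^*P\cong P$.
\end{lemma}

\begin{proof}
For any ideal of $R$, the elements of a $D_\bX$-module that are killed by one of its powers form a $D_\bX$-submodule. So every associated prime of $P$ acts locally nilpotently on $P$, and there is only one such prime $\pp$. It is graded and contains $I_O$. Since $\overline O$ has finitely many orbits, $\pp$ is the ideal of one of them.

Put $\sigma=\sigma_\pp$. For $j\in\sigma$, the operator $\del_j$ is injective on $P$. It is then injective on $P(x)$, since its torsion submodule would otherwise meet $P$. For $j\notin\sigma$, it is locally nilpotent on $P$. By the Fourier transform of Kashiwara's equivalence, $P=P'\boxtimes\CC[x_{\bar\sigma}]$.

It follows that $t^*P\cong P$ for $t\in(\CC^*)^{\bar\sigma}$. The same holds for $t\in T$, because $P$ is graded. On the other hand, the orbit attached to $t^*P$ is $tO_P$, and the stabilizer of $O_P$ in $X$ is $T\cdot(\CC^*)^{\bar\sigma}$. Hence
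\[
t^*P\cong P\iff tO_P=O_P\iff t\in T\cdot(\CC^*)^{\bar\sigma}.
\]
The annihilator of this group is $L_\sigma$, so $\Lambda(P)=L_\sigma$ by Remark~\ref{rem:simple}. The last claim holds because an orbit in $\overline T$ is determined by its set of nonzero coordinates.
\end{proof}

\subsection{Resonances}

\begin{definition}\label{def:res}
A \emph{resonance} of $(A,\beta)$ is a primitive linear form $h\colon\ZZ^d\to\ZZ$ that is nonnegative on $A$, defines a facet of $\RR_{\ge0}A$, and satisfies $h(\beta)\in\ZZ$. Its \emph{support} is $\{j\mid h(a_j)>0\}$. It is \emph{split} if the columns indexed by its support all coincide. From now on, $J$ denotes the union of the supports of all resonances.
\end{definition}

\begin{lemma}\label{lem:vanish}
Let $V$ be a graded $R$-module that is annihilated by a finite intersection of ideals $I_{tT}$ with $t\in X$. If $V[\del_{\bar J}^{-1}]=0$, then $\HH_\bullet(V,\beta)=0$.
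\end{lemma}

\begin{proof}
Using direct limits and filtrations, we may assume that $V$ is $R/\pp$, generated in degree $\alpha\in\ZZ^d$. Then $\sigma_\pp$ indexes a face that omits some $j\in\bar J$. Some facet contains this face and omits $j$. Its primitive form $h$ is not a resonance, so $h(\beta-\alpha)\ne0$. Now apply Lemma~\ref{lem:qdeg}.
\end{proof}

Suppose that all resonances $h_1,\dots,h_r$ are split, with supports $J_k$ and common columns $c_k$. By primitivity, $h_k(c_k)=1$. Also $J_k=\{j\mid a_j=c_k\}$, so the $J_k$ are disjoint. Thus
\begin{equation}\label{eq:split}
\ZZ^d=\ZZ A_{\bar J}\oplus\bigoplus_k\ZZ c_k,\qquad
\beta=\beta_0+\sum_k\epsilon_kc_k,\qquad \beta_0\in\CC A_{\bar J},\quad\epsilon_k\in\ZZ.
\end{equation}
The pair $(A_{\bar J},\beta_0)$ has no resonance, since one would extend by zero to a resonance of $(A,\beta)$. Put $\ell_k=\sum_{j\in J_k}x_j$. Complete the $\ell_k$ to linear coordinates on $\CC^J$ by taking all but one of the $x_j$ from each $J_k$, and call these extra coordinates $x'$. Then
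\begin{equation}\label{eq:product}
M_A(\beta)=M_{A_{\bar J}}(\beta_0)\boxtimes
\frac{D_{\CC^r}}{D_{\CC^r}\<\ell_k\del_{\ell_k}-\epsilon_k\mid 1\le k\le r\>}\boxtimes\CC[x'].
\end{equation}

The first assertion below is the theorem of Schulze and Walther, adapted to repeated columns.

\begin{proposition}\label{prop:gkz}
The module $M_A(\beta)$ has irreducible monodromy if and only if every resonance is split. In that case $\Lambda(M_A(\beta))=L_{\bar J}$, and $\HH_i(R/I_A,\beta)=0$ for $i>0$. If there is no resonance, then $M_A(\beta)$ is simple.
\end{proposition}

\begin{proof}
Let $A'$ be the set of distinct nonzero columns of $A$. Take as a new coordinate the sum of the variables in each group of equal columns. This writes $M_A(\beta)$ as the external product of $M_{A'}(\beta)$ with a module of rank one. So if $M_A(\beta)$ has irreducible monodromy, then $M_{A'}(\beta)$ does too.

In this situation, \cite[Theorem~4.1]{SW12}, which does not assume pointedness, states the following. If $F$ is a minimal face with $\beta\in\ZZ^d+\CC F$, then no column of $A'$ outside $F$ lies in the span of the other columns. The facet of any resonance contains such a face $F$. Only one column of $A'$ can then lie outside the facet, so the resonance is split.

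Suppose next that there is no resonance. After Fourier transform, $M_A(\beta)[\del_{[n]}^{-1}]$ is the direct image of a rank one connection under the closed embedding $T\subseteq(\CC^*)^n$. By Kashiwara's equivalence, exactly one composition factor $P$ of $M_A(\beta)$ has $O_P=T$. In any other factor, take a nonzero element $v$ of some degree $\alpha$ that is killed by $\pp$. Let $h$ be the primitive form of a facet containing $A_{\sigma_\pp}$. Then
\[
h(\beta-\alpha)v=\sum_jh(a_j)x_j\del_jv=0,
\]
so $h$ is a resonance. This contradiction shows that $M_A(\beta)$ is simple.

Now assume only that all resonances are split. Then $P=M_{A_{\bar J}}(\beta_0)\boxtimes\CC[x_J]$ is simple, and it has positive rank by Lemma~\ref{lem:qdeg}. By \eqref{eq:product}, $M_A(\beta)(x)\cong P(x)$. Hence the monodromy is irreducible, and Lemma~\ref{lem:orbit} gives $\Lambda(M_A(\beta))=L_{\bar J}$.

To compute $\HH_i$, Lemma~\ref{lem:vanish} lets us replace $R/I_A$ by
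\[
(R/I_A)[\del_{\bar J}^{-1}]=\CC[\ZZ A_{\bar J}][\xi_1,\dots,\xi_r],
\]
where $\xi_k$ is the class of $\del_j$ for $j\in J_k$. Filter the Koszul complex by degree in $x$, and use a basis adapted to \eqref{eq:split}. The leading terms of \eqref{eq:EK} are then the $r$ products $\xi_k\ell_k$, together with $d-r$ independent linear forms in the $x_j\del_j$ with $j\in\bar J$. These $\del_j$ are units, so the leading terms form a regular sequence. The higher homology therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binomial}]
In (1), Lemma~\ref{lem:qdeg} shows that $M(x)\cong P(x)$ for a module $P$ as in Lemma~\ref{lem:orbit}. Hence $\Lambda(M)=L_\sigma$. Since $L/L_\sigma$ is torsion free, Theorem~\ref{thm:transfer}(2) applies.

In (2), a split resonance $h$ is supported on a single index $j$. For $u\in L$ we get $u_j=h(Au)=0$. So if $M_A(\beta)$ has irreducible monodromy, Proposition~\ref{prop:gkz} gives $\Lambda(M_A(\beta))=L_{\bar J}=L$. Now apply Theorem~\ref{thm:transfer}(3).
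\end{proof}

\section{Irreducible Horn systems}\label{sec:horn}

In this section, $B$ is any $n\times m$ integer matrix of rank $m$, and $\kappa\in\CC^n$ is arbitrary. Choose $A$ with Gale dual $B$, and put $\beta=A\kappa$.

The resonances can be read from $(B,\kappa)$. Through $h_i=h(a_i)$, they correspond to the primitive relations
\[
\sum_ih_iB_i=0,\qquad h_i\in\NN,
\]
of minimal support that satisfy $\sum_ih_i\kappa_i\in\ZZ$. A resonance is split if every linear relation among the rows of $B$ has constant coefficients on its support.

For $\gamma\subseteq[n]$ and $s\in\CC^m$, let
\[
\Omega(\gamma,s)=\{v\in\ZZ^m\mid B_i(s+v)+\kappa_i\in\NN\text{ for all }i\in\gamma\}.
\]
A subset of $\ZZ^m$ is \emph{connected} if any two of its points are joined within it by steps $\pm e_k$. The empty set is connected.

\begin{theorem}\label{thm:horn}
Let $H=D_\bZ/\Horn(B,\kappa)$. Then $H(z)$ is simple if and only if the following three conditions hold.
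\begin{enumerate}
\item[(a)] Every set $\Omega(\gamma,s)$ is connected.
\item[(b)] Every resonance is split.
\item[(c)] The columns of $B_J$ span a saturated sublattice of $\ZZ^J$.
\end{enumerate}
In that case $H$ has finite rank, and $H(z)\cong\Pi_B(M_A(\beta))(z)$ up to a twist by some $z^s$.
\end{theorem}

The same criterion holds for the saturated and normalized Horn systems of \cite{BMW,BMW2}, since they agree with $H$ over $\CC(z)$. If $A$ has distinct columns and $B$ has no zero row, then (b) and (c) together say just that there is no resonance.

Adapting the terminology of \cite{FS}, call a nonempty set $\gamma$ of rows \emph{mixed} if each nonzero column of $B_\gamma$ has entries of both signs.

\begin{corollary}\label{cor:generic}
If some linearly independent set of rows of $B$ is mixed, then $H(z)$ is simple for no $\kappa$. Otherwise, it is simple whenever $\sum_ih_i\kappa_i\notin\ZZ$ for all primitive integer relations $\sum_ih_iB_i=0$ of minimal support.
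\end{corollary}

We can also decide whether the unsaturated module $H$ is simple. This is not visible to $\Pi_B$, which forgets the coordinate hyperplanes. Zero rows of $B$ do not affect $H$ and may be deleted.

\begin{corollary}\label{cor:simple}
Suppose that $B$ has no zero row. Then $\Horn(B,\kappa)$ is a maximal left ideal of $D_\bZ$ if and only if the pair
\[
\hat B=\begin{bmatrix}B\\-\mathrm{Id}_m\end{bmatrix},\qquad\hat\kappa=(\kappa,-1,\dots,-1)
\]
satisfies {\rm(a)} and has no resonance.
\end{corollary}

\begin{example}\label{ex:horn}
The opening example has $B=(2,-2)^t$, $\kappa=(0,\beta)$ and $A=(1,1)$. Conditions (a) and (b) always hold, and (c) fails exactly for $\beta\in\ZZ$. In contrast, \cite[Corollary~7.6]{BMW} requires the relevant components of $\<\del_1^2-\del_2^2\>$ to intersect in a single toric ideal. That never happens, so the corollary as stated misses these irreducible systems.

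For the rows $(1,0)$, $(-2,1)$, $(1,-2)$, $(0,1)$, the middle two are independent and mixed. The system is therefore always reducible, in agreement with Erd\'elyi's monomial solution, which is recalled in \cite{DMM}.\endrk
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
Let $I(B)=\<\del^{(b_k)_+}-\del^{(b_k)_-}\mid 1\le k\le m\>$ and $M_B=\HH_0(R/I(B),\beta)$. In $D_Y[E]/\<E-\beta\>$ we have $x_i\del_i=B_i\eta+\kappa^0_i$, for a vector $\kappa^0$ with $A\kappa^0=\beta$ that depends on the splitting of $X$. Replacing $\kappa$ by $\kappa+Bs$ twists $H(z)$ by a complex power of $z$ and does not affect (a)--(c). So we may assume $\kappa=\kappa^0$. Multiplying the $k$th generator of $I(B)$ by $x^{(b_k)_+}$ gives $q_k-z_kp_k$. Hence
\begin{equation}\label{eq:pull}
\Delta(M_B)(y)=\mu^*H(z).
\end{equation}
Put $N=\Delta(M_A(\beta))(y)$. It has finite rank by \cite{Ado}, and it is nonzero by Lemma~\ref{lem:qdeg}. By adjunction, the surjection $M_B\to M_A(\beta)$ gives a nonzero map
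\begin{equation}\label{eq:adj}
H(z)\longrightarrow\mu_+N=\Pi_B(M_A(\beta))(z).
\end{equation}
Let $I_{\ZZ B}=\bigcap_{t\in G}I_{tT}$, and put $U=I_{\ZZ B}/I(B)$. Note that $R/I_{\ZZ B}$ is the image of $R$ in the group algebra $\CC[\ZZ^n/\ZZ B]$.

\smallskip\noindent
\emph{Step 1: condition {\rm(a)} is equivalent to $\beta\notin\qdeg(U)$.}
For a finitely generated graded $V$, we have $\beta\in\qdeg(V)$ if and only if
\[
V[\del_{\bar\gamma}^{-1}]_\alpha\ne0\quad\text{and}\quad\beta\in\alpha+\CC A_{\bar\gamma}
\]
for some $\gamma$ and $\alpha$. This is clear for a shift of $R/\pp$, and it follows in general because localization is exact.

Consider the graph on $\NN^\gamma\times\ZZ^{\bar\gamma}$ whose edges join points that differ by a column of $B$. Its components index a basis of $(R/I(B))[\del_{\bar\gamma}^{-1}]$. The classes of its vertices modulo $\ZZ B$ index a basis of $(R/I_{\ZZ B})[\del_{\bar\gamma}^{-1}]$. So $U[\del_{\bar\gamma}^{-1}]_\alpha\ne0$ exactly when $\{v\in\ZZ^m\mid(u+Bv)_\gamma\ge0\}$ is disconnected for some $u\in\ZZ^n$ with $Au=\alpha$.

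The condition $\beta\in Au+\CC A_{\bar\gamma}$ says that $u_\gamma=(\kappa+Bs)_\gamma$ for some $s\in\CC^m$. The set just described is then $\Omega(\gamma,s)$. Every nonempty $\Omega(\gamma,s)$ arises in this way, which completes Step~1.

\smallskip\noindent
\emph{Step 2: under {\rm(b)} and {\rm(c)}, there is an exact sequence}
\begin{equation}\label{eq:seq}
0\to\HH_0(U,\beta)\to M_B\to\bigoplus_{t\in G}t^*M_A(\beta)\to0.
\end{equation}
By \eqref{eq:split}, the projection of $L$ to $\ZZ^J$ consists of the vectors with sum zero on each $J_k$. This lattice is saturated and contains $\ZZ B_J$ with finite index. So, given (b), condition (c) is equivalent to
\begin{equation}\label{eq:c}
\ZZ B+L_{\bar J}=L.
\end{equation}

Where $\del_{\bar J}\ne0$, the closure of $tT$ satisfies $\del^u=t^u$ for all $u\in L_{\bar J}$. By \eqref{eq:c}, these values determine $t\in G$. The closures of the different $tT$ are therefore disjoint on this open set. So the injection $R/I_{\ZZ B}\to\bigoplus_{t\in G}R/I_{tT}$ becomes bijective after inverting $\del_{\bar J}$. By Lemma~\ref{lem:vanish}, it induces isomorphisms on $\HH_\bullet$. In particular, $\HH_1(R/I_{\ZZ B},\beta)=0$ by Proposition~\ref{prop:gkz}. The long exact sequence for $U\subseteq R/I(B)$ now gives \eqref{eq:seq}.

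\smallskip\noindent
\emph{Step 3: the conditions are sufficient.}
By Steps 1 and 2 and Lemma~\ref{lem:qdeg}, the two sides of \eqref{eq:adj} have the same rank. The right side is simple by \eqref{eq:c}, Proposition~\ref{prop:gkz} and Theorem~\ref{thm:transfer}(3). So \eqref{eq:adj} is an isomorphism.

\smallskip
For the rest of the proof, assume that $H(z)$ is simple. Then \eqref{eq:adj} is injective, and
\begin{equation}\label{eq:rank}
\rank M_B=\rank H\le|G|\cdot\rank M_A(\beta)<\infty.
\end{equation}

\smallskip\noindent
\emph{Step 4: condition {\rm(b)} holds.}
Let $P$ be the topmost factor of positive rank in a composition series of $M_A(\beta)$. Then $N_P=\Delta(P)(y)$ is a quotient of $\mu^*H(z)$, so $H(z)$ embeds in $\mu_+N_P$. It follows that $\mu^*H(z)$ is a direct sum of translates of $N_P$.

By Lemma~\ref{lem:orbit} and Theorem~\ref{thm:transfer}(2), $\mu_+N_P$ is multiplicity free. Thus
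\[
\dim\Hom(\mu^*H(z),N_P)=\dim\Hom(H(z),\mu_+N_P)=1.
\]
In view of \eqref{eq:pull}, we have shown:
\begin{equation}\label{eq:once}
M_B(x)\text{ is a direct sum of translates of }P(x),\text{ in which }P(x)\text{ occurs once.}
\end{equation}
Every composition factor of the quotient $M_A(\beta)(x)$ is therefore a translate of $P(x)$. By Remark~\ref{rem:simple} and the last claim of Lemma~\ref{lem:orbit}, it is isomorphic to $P(x)$. Hence $M_A(\beta)(x)\cong P(x)$, and Proposition~\ref{prop:gkz} gives (b).

\smallskip\noindent
\emph{Step 5: condition {\rm(c)} holds.}
We now have $P\cong M_{A_{\bar J}}(\beta_0)\boxtimes\CC[x_J]$. Let $e$ be the class of $1$ in the first factor. Suppose that \eqref{eq:c} fails. Then some $t\in X\smallsetminus T$ annihilates $\ZZ B+L_{\bar J}$. After multiplying by an element of $T$, we may assume $t\in(\CC^*)^J$. Since $t\notin T$, it is not constant on some $J_k$. Say $t_i\ne t_j$ with $i,j\in J_1$.

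Note that $I(B)\subseteq I_T\cap I_{tT}$. If $g(x)$ is a function of $\ell_1,\dots,\ell_r$, then $I_T$ kills $e\otimes g(x)$ and $I_{tT}$ kills $e\otimes g(tx)$. Put $f=\prod_k\ell_k^{\epsilon_k}$. Then $e\otimes f(x)$ and $e\otimes f(tx)$ are solutions of $M_B$ in $P(x)$. By \eqref{eq:once} they are linearly dependent, so $f(tx)$ is a constant multiple of $f(x)$.

Now set $\lambda=\log\ell_1(tx)-\log\ell_1(x)$. The ideal $I_T$ kills $e\otimes f(x)\log\ell_1(x)$. By the proportionality just shown, $I_{tT}$ kills $e\otimes f(x)\log\ell_1(tx)$. Since $\lambda$ is $T$-invariant, $e\otimes f\lambda$ is a solution of $M_B$. It lies in $P(x)\oplus P(x)\lambda$, which is an extension of $P(x)$ by $P(x)$. Its image in the quotient is nonzero, and
\[
(\del_i-\del_j)(e\otimes f\lambda)=e\otimes\frac{(t_i-t_j)f}{\ell_1(tx)}
\]
is a nonzero element of the submodule. So $M_B(x)$ maps onto the whole extension. This contradicts \eqref{eq:once}.

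\smallskip\noindent
\emph{Step 6: condition {\rm(a)} holds.}
Step~2 now applies. Comparing \eqref{eq:seq} with \eqref{eq:rank}, we see that $\HH_0(U,\beta)$ has rank zero. Lemma~\ref{lem:qdeg} and Step~1 give (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $\gamma$ be independent and mixed. Choose $s$ with $(Bs+\kappa)_\gamma=0$, so that $\Omega(\gamma,s)=\{v\mid B_\gamma v\ge0\}$. From a point with $B_\gamma v=0$, the only allowed steps are along zero columns of $B_\gamma$. By independence, the set also contains points with $B_\gamma v\ne0$. So (a) fails.

Now suppose that no independent set is mixed, and let $\kappa$ be as in the statement. There is no resonance, and $\Omega(\gamma,s)$ is empty unless $\gamma$ is independent. We prove connectedness by induction on $|\gamma|$, the case $\gamma=\varnothing$ being clear. Choose $w=\pm e_k$ with $0\ne B_\gamma w\ge0$, and put $\gamma'=\{i\in\gamma\mid B_iw=0\}$. By induction, two points $v,v'\in\Omega(\gamma,s)$ are joined by a path in $\Omega(\gamma',s)$. For large $l$, the translate of this path by $lw$ lies in $\Omega(\gamma,s)$. So do the segments from $v$ to $v+lw$ and from $v'$ to $v'+lw$.
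\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
The construction is a Fourier transformed version of the restriction used in \cite{BMW2}. The columns of $\hat B$ form a basis of the integer kernel of $\hat A=[\,\mathrm{Id}_n\mid B\,]$. Put $\hat\beta=\hat A\hat\kappa$, and let $\hat M=M_{\hat B}$, in variables $x_1,\dots,x_n,w_1,\dots,w_m$. Invert only the $x_i$. The elements
\[
z_k=x^{b_k}\del_{w_k},\qquad\del_{z_k}=-x^{-b_k}w_k
\]
generate a copy of $D_\bZ$, and the degree zero part of the localized Weyl algebra is $D_\bZ[\hat E]$. Here $\eta_k=-w_k\del_{w_k}-1$, so the Euler relations read $x_i\del_i=B_i\eta+\kappa_i$. The $k$th generator of $I(\hat B)$, multiplied by $x^{(b_k)_+}$, becomes $q_k-z_kp_k$. Thus $H=\hat M[x^{-1}]_0$. All submodules of $\hat M[x^{-1}]$ are graded, and the localized algebra has a unit in every degree. So $H$ is simple if and only if $\hat M[x^{-1}]$ is simple over the localized algebra.

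Suppose that $(\hat B,\hat\kappa)$ satisfies (a) and has no resonance. Then $\hat M=M_{\hat A}(\hat\beta)$ by \eqref{eq:seq}. This module is simple of positive rank, so its localization is simple.

Conversely, suppose that $\hat M[x^{-1}]$ is simple. It maps onto the nonzero module $M_{\hat A}(\hat\beta)[x^{-1}]$, so the two are equal. In particular, $\hat M$ has irreducible monodromy. By \eqref{eq:pull}, Lemma~\ref{lem:descent} and Theorem~\ref{thm:horn}, the pair $(\hat B,\hat\kappa)$ satisfies (a) and (b).

Assume that there is a resonance. Its support has at least two elements, because $\hat B$ has no zero row. So $\ell_1=0$ is not a coordinate hyperplane. For $\epsilon_1\in\ZZ$, the module $D_\CC/D_\CC(\ell_1\del_{\ell_1}-\epsilon_1)$ has the delta module as a composition factor. By \eqref{eq:product}, $M_{\hat A}(\hat\beta)$ then has a subquotient whose support is the hyperplane $\ell_1=0$. This subquotient has rank zero and survives localization, contradicting simplicity.
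\end{proof}

\section{Torus invariants and monodromy groups}\label{sec:groups}

We close by showing that, under a geometric hypothesis, the translates that make up $\Pi_B(M_A(\beta))$ have independent monodromy. The argument follows the one-variable pattern of reflection subgroups and Goursat-type independence \cite{BH,Katz}.

Assume that $(1,\dots,1)$ lies in the row span of $A$, so that $M_A(\beta)$ is regular holonomic \cite{Hot}. Let $\nabla\subset\bX$ be the \emph{$A$-discriminantal variety}, that is, the cone dual to $\overline T$. For a regular holonomic module $M$, let $\Mon'(M)$ be the derived group of the identity component of the Zariski closure of its monodromy group.

\begin{theorem}\label{thm:groups}
Suppose that $\nabla$ is a hypersurface and that $(A,\beta)$ has no resonance. Then, for every Gale dual $B$,
\[
\Mon'\bigl(\Pi_B(M_A(\beta))\bigr)\cong\Mon'\bigl(M_A(\beta)\bigr)^{[L:\ZZ B]}.
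\]
\end{theorem}

\begin{proof}
Put $M=M_A(\beta)$. The components of its characteristic variety are conormal varieties of orbits in $\overline T$, and that of $T$ has multiplicity one \cite{GKZ89,SW08}. By biduality, the latter is the conormal variety of $\nabla$. Since $M$ is simple, it is a minimal extension. Its multiplicity along this component is therefore the rank of $\delta-1$, where $\delta$ is the local monodromy around $\nabla$. So $\delta-1$ has rank one.

For $t\notin T$, the components for $t^*M$ are conormal to orbits in the closure of $tT$, none of which is $T$. Hence $t^*M$ is nonsingular at a general point of $\nabla$. Note that $\nabla$ is $T$-stable. It meets $X$, because the dual of a coordinate hyperplane is a coordinate axis.

Choose a dense $G$-stable open set $Y^\circ\subseteq Y$ on which $\Delta(M)$ is a connection. The group $\pi=\pi_1(Y^\circ)$ has finite index in $\pi_1(Y^\circ/G)$. On it, the monodromy of $\Pi_B(M)$ is $\rho=\bigoplus_{t\in G}\rho_t$, where $\rho_t$ is the monodromy of $t^*\Delta(M)$. Let $\GG$ and $\GG_t$ be the Zariski closures of $\rho(\pi)$ and $\rho_t(\pi)$. A prime will denote the derived group of the identity component. Each $\GG_t$ is irreducible, hence reductive. Moreover $\GG_t'\cong\Mon'(M)$, because $M|_X=\CC[T]\tau^\beta\boxtimes\Delta(M)$.

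Let $\pi_0\subseteq\pi$ be the normal subgroup generated by a meridian of $(\nabla\cap X)/T$, and let $\mathcal R$ be the closure of $\rho_1(\pi_0)$. Since $\rho_t(\pi_0)=1$ for $t\ne1$, the group $\GG$ contains $\mathcal R\times1\times\dots\times1$.

By Clifford's theorem, $\rho_1$ is semisimple under $\mathcal R$, and all its constituents have the same multiplicity. This multiplicity divides the rank of $\delta-1$, so it is one. The commutant of $\mathcal R$ is therefore commutative. Write $\operatorname{Lie}\GG_1=\operatorname{Lie}\mathcal R\oplus\mathfrak k$ as $\GG_1$-modules. The normal subgroup $\mathcal R$ acts trivially on $\operatorname{Lie}(\GG_1/\mathcal R)\cong\mathfrak k$. So $\mathfrak k$ lies in the commutant and is abelian. It follows that $\mathcal R\supseteq\GG_1'$.

The same argument applies to every factor. Hence $\prod_t\GG_t'\subseteq\GG\subseteq\prod_t\GG_t$. The groups $\GG'_t$ are connected and perfect, so $\GG'=\prod_t\GG_t'$.
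\end{proof}

\begin{remark}
Unlike the results of the earlier sections, Theorem~\ref{thm:groups} needs some hypothesis on $A$. If $A$ is block diagonal and $G$ acts on only one block, then all translates share the monodromy of the other block. We have not determined the group for general $A$ with $\nabla$ of higher codimension, nor the differential Galois group in the confluent case.\endrk
\end{remark}

\end{document}
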